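\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[a4paper,margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title{Difference-in-Differences with Two-Sided Endogenous Misclassification: Nonparametric Identification from One Binary Instrument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the average treatment effect on the treated (ATT) can be point identified when recorded treatment contains both false positives and false negatives, both kinds of error depend on the outcome, and no distribution is specified. We require one binary instrument that affects only reporting, and that each error rate depend on outcomes and covariates through its own unknown linear indices and unknown link. The joint distribution of true treatment and outcomes is then generically identified, on any open support and for any number of adoption cohorts. Identification fails without the instrument or with common indices, and in particular it fails when errors are one-sided. For single-index reporting we characterize the exceptions under explicit rank conditions: the two reporting curves must lie on one plane cubic and follow its addition law. We also construct an asymptotically normal estimator. With smooth densities, its rate is arbitrarily close to root-$N$ for the ATT and is exactly root-$N$ after trimming the covariates.
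\end{abstract}

\section{Introduction}\label{intro}

Program participation is often recorded with error. Some recipients deny receipt, some non-recipients claim it, and the chance of either mistake can vary with the outcome that the program is meant to change. \citet{negi2022} show that such endogenous, or differential, misclassification does two kinds of damage to a difference-in-differences (DID) design. It mixes the treated and control groups, and it can break parallel trends in the recorded groups. Building on \citet{ndt2019}, they recover the ATT with one variable that shifts reporting but not treatment. Their solution excludes false positives, and it uses a linear outcome equation, probit equations for treatment and reporting, and jointly normal errors.

This paper asks whether the same exclusion restriction can identify the ATT when errors run in both directions and the functional forms are unknown. We find that it can. The only structure we keep is that each error rate varies with outcomes and covariates through some linear indices, fewer in number than the continuous variables. The index coefficients, the links, and the interaction of the links with the instrument are all unknown. We specify no model for the true treatment or the outcomes, so treatment effects may be arbitrarily heterogeneous.

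The idea is geometric. At a value $w$ of outcomes and covariates, the reported participation rates under the two instrument values form a point $\mu(w)$ in the plane. It lies on the segment joining the reporting rates of the truly treated and the truly untreated, and the true participation rate is its position on that segment. A change in $w$ that leaves the indices of both groups fixed slides $\mu$ along the segment and reveals the line containing it. A change that leaves the indices of only one group fixed rotates the line about one endpoint and reveals that endpoint. The difficulty is that these directions are unknown, so other directions might imitate them.

We make three contributions. The first is a general identification theorem. Outside a negligible set of structures, the joint distribution of true treatment and observables is identified against all measurable alternatives. This holds for any number of treatment categories, so it covers staggered adoption with misrecorded dates. Neither the instrument nor the distinct indices can be dropped. In particular, the one-sided model is not identified at this level of generality: identification comes from the variation in \emph{both} error rates.

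The second contribution is an explicit description of the exceptions when each error rate has one index. Under rank conditions, a second explanation of the data requires the reporting curves to lie on a plane cubic, and we give a necessary and sufficient version of this statement. Probit reporting satisfies no cubic equation, so it is identified even if the researcher does not know that it is probit. The third contribution is an estimator with asymptotically valid confidence intervals.

Section \ref{lit} discusses earlier work and Section \ref{model} sets out the model. Section \ref{generic} gives the general theorem and its limits. Section \ref{single} treats single-index reporting, Section \ref{est} treats estimation, and Section \ref{end} concludes. Proofs are in the Appendix.

\section{Related Literature}\label{lit}

Nonparametric point identification with a misclassified treatment has mostly rested on non-differential error, meaning that the report carries no information about the outcome, or its mean, given the truth and covariates. See \citet{mahajan2006}, \citet{lewbel2007}, \citet{hu2008}, \citet{ditraglia2019}, \citet{kasahara2022} and \citet{zhou2024}. \citet{yanagi2019} names point identification under differential error as a problem for future work. \citet{kreider2012} and \citet{ura2018} allow differential error and obtain bounds. Another route restricts the outcome, for instance by making its errors independent of a regressor \citep{chen2009,kitamura2018}. We impose no restriction of that kind.

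Within DID, the closest papers are \citet{negi2022} and \citet{denteh2022}. The latter allow errors in both directions and bound the ATT, using either non-differential error or several data sources. \citet{augustin2025} study misclassified timing and anticipation under staggered adoption.

We treat the report as a misclassified binary response. \citet{hausman1998} identify such models with constant error rates. \citet{lewbel2000} lets the rates vary, but places an index on the true response and excludes a covariate from the rates. \citet{mondal2024} obtain bounds from an instrument that affects only reporting. That a two-component mixture can reveal a line without revealing its endpoints is the central obstacle in \citet{henry2014}.

Two of our tools are classical. Our notion of a negligible set follows \citet{hunt1992}, and the count behind Theorem \ref{thm:generic} is in the spirit of Hilbert's argument that most functions are not superpositions of smooth functions of fewer variables. The link between three collinear curves and a cubic is Abel's theorem and its converse, known in web geometry through \citet{graf1924}; see \citet{pereira2015}. We include a proof, by a method that goes back to Darboux, and claim only the application.

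\section{DID and Two-Sided Misclassification}\label{model}

Let $D^\ast$ be the true treatment and $D$ its report. Both take values in $\{0,\dots,K-1\}$. The two-period design has $K=2$; with $K>2$ the values label adoption cohorts. Let $W\in\R^k$ collect outcomes and covariates $X$, for example $W=(Y_0,Y_1,X)$ or $W=(\Delta Y,X)$, where $\Delta Y=Y_1-Y_0$. We assume that $W$ takes values in an open set $\W$, on which it has a positive density. Discrete variables, such as a discrete outcome or the period indicator in repeated cross sections, can be held fixed and the identification results applied cell by cell. We observe $(W,Z,D)$, where $Z\in\{0,1\}$ is the instrument.

In the two-period design, $Y_0=Y_0(0)$, $Y_1=Y_1(D^\ast)$, and $\mathrm{ATT}=\E[Y_1(1)-Y_1(0)\mid D^\ast=1]$.

\begin{assumption}[\textbf{Parallel trends in $D^\ast$}]\label{as:pt}
Potential outcomes are integrable, and $\E[Y_1(0)-Y_0(0)\mid X,D^\ast]$ does not depend on $D^\ast$.
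\end{assumption}

\begin{assumption}[\textbf{Instrument and overlap}]\label{as:iv}
Almost surely, $0<\Pb(Z=1\mid W)<1$ and $\Pb(D^\ast=g\mid W,Z)=p_g(W)>0$ for each $g$.
\end{assumption}

The exclusion of $Z$ from $p_g$ holds if $Z$ is independent of outcomes and true treatment given $X$. For $K=2$ write $p=p_1$. Assumptions \ref{as:pt} and \ref{as:iv} give
\begin{equation}\label{att}
\mathrm{ATT}=\frac{\E[\pi(X)\tau(X)]}{\E[\pi(X)]},\qquad
\pi(X)=\E[p(W)\mid X],\qquad
\tau(X)=\frac{\mathrm{Cov}(p(W),\Delta Y\mid X)}{\pi(X)(1-\pi(X))}.
\end{equation}
It is therefore enough to identify $p$. More generally, the functions $p_g$ determine the distribution of $(W,D^\ast)$. They identify anything that this distribution would identify, including the cohort effects of \citet{callaway2021}.

Stack the reporting probabilities of group $g$ in the vector
\[
s_g(w)=\big(\Pb(D=j\mid D^\ast=g,W=w,Z=z)\big)_{1\le j\le K-1,\ z\in\{0,1\}}\in\R^J,\qquad J=2(K-1).
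\]

\begin{assumption}[\textbf{Index reporting}]\label{as:index}
For a known $r$ with $1\le r\le k-1$, $s_g(w)=F_g(\beta_g^\top w)$, where $\beta_g$ is an unknown $k\times r$ matrix of rank $r$ and $F_g$ is an unknown function.
\end{assumption}

With $r=k-1$, this says only that each group's reporting probabilities are constant along some unknown direction. Because $W$ contains the outcomes, the errors may be differential.

For an example, take the model of \citet{negi2022} and add a second probit equation that generates false positives. With $W=(\Delta Y,X)$, the outcome error is an affine function of $W$ within each true group. Conditioning the normal errors on it shows that $s_g$ has one index if the treatment and reporting errors are uncorrelated, and two indices otherwise.

\begin{assumption}[\textbf{Labels}]\label{as:label}
$\Pb(D=g\mid D^\ast=g)>\Pb(D=g\mid D^\ast=h)$ for all $h\ne g$.
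\end{assumption}

For $K=2$, this is the usual condition that the two overall error rates sum to less than one.

Let $\mu(w)\in\R^J$ stack the observed probabilities $\Pb(D=j\mid W=w,Z=z)$. Then
\begin{equation}\label{mix}
\mu(w)=\sum_{g=0}^{K-1}p_g(w)F_g(\beta_g^\top w).
\end{equation}
A \emph{structure} is a collection $(p_g,\beta_g,F_g)_g$ as in Assumptions \ref{as:iv} and \ref{as:index}, with measurable $p_g$ and $F_g$ whose values are valid probabilities. It is \emph{identified} if every structure that gives the same $\mu$ almost everywhere (a.e.) has the same $(p_g,s_g)_g$ a.e., after one permutation of the labels. Assumption \ref{as:label} fixes that permutation. We write $L(w)$ for the affine hull of $s_0(w),\dots,s_{K-1}(w)$.

\section{Identification with a Binary Instrument}\label{generic}

Some structures are not identified, so we need a precise sense in which most are. Fix any baseline structure whose functions $p_g$ and $F_g$ are continuously differentiable and give positive probability to every category. Add a polynomial in $w$ to each log-odds $\log(p_g/p_0)$, $g\ge1$. For each $g$, $z$ and $j\ge1$, add a polynomial in $\beta_g^\top w$ to the log-odds of reporting $j$ rather than $0$. Let these polynomials have degree at most $M$, and let $\theta\in\R^q$ collect their coefficients. Each $\theta$ defines a structure, and $\theta=0$ is the baseline.

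\begin{theorem}[Generic identification]\label{thm:generic}
Let $K\ge2$ and $1\le r\le k-1$, and suppose that the column spaces of $\beta_0,\dots,\beta_{K-1}$ are pairwise distinct. Let $n=2K^2+k(K+1)$ and $M\ge n^K$. Then, for every baseline and Lebesgue-almost every $\theta$, the structure defined by $\theta$ is identified. For such $\theta$, Assumption \ref{as:label} identifies the distribution of $(W,Z,D,D^\ast)$, and when $K=2$, Assumption \ref{as:pt} then identifies the ATT.
\end{theorem}

The polynomials serve only to measure the exceptional set. The baseline is unknown to the researcher, and competing structures need be neither smooth nor generic. The set $\W$ may be arbitrarily small, and no probability needs to approach zero or one. The case $k=2$ covers a two-period panel with no covariates.

The next result shows that the requirements of Theorem \ref{thm:generic} cannot be removed.

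\begin{proposition}[Limits to identification]\label{prop:limits}
Let $K=2$, let Assumptions \ref{as:pt} and \ref{as:label} hold, and suppose that $\tau(X)>0$ almost surely. The ATT is not identified in either of the following cases.
\begin{itemize}
\item[a.] Assumption \ref{as:iv} holds, $s_0$ and $s_1$ are functions of the same $r\le k$ indices, and the entries of $s_1$ are bounded away from zero and one. This remains true if $s_0$ is known.
\item[b.] There is no instrument, and $\Pb(D=1\mid W)$ is bounded away from zero and one.
\end{itemize}
\end{proposition}

Part (a) includes unrestricted reporting, where $r=k$. It also includes one-sided misclassification, where $s_0=0$. In the one-sided model, therefore, point identification needs more than an exclusion restriction and index reporting. In \citet{negi2022} the parametric specification supplies the rest.

\section{Single-Index Reporting}\label{single}

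Theorem \ref{thm:generic} does not say whether a given structure is identified. We now answer this question for $K=2$ and $r=1$. Write
\[
u=\beta_1^\top w,\qquad v=\beta_0^\top w,\qquad A(u)=F_1(u),\qquad B(v)=F_0(v).
\]
The \emph{reporting curves} $A$ and $B$ lie in the unit square, and $\mu=pA+(1-p)B$. Let $[\cdot,\cdot]$ be the determinant of two vectors in $\R^2$, let $\partial_e$ be the derivative in direction $e\in\R^k$, and let $V=\{e:\beta_0^\top e=\beta_1^\top e=0\}$.

\begin{assumption}[\textbf{Rank conditions}]\label{as:rank}
The set $\W$ is convex, $k\ge3$, the vectors $\beta_0,\beta_1$ are linearly independent, and $p,A,B$ are infinitely differentiable. In addition:
\begin{itemize}
\item[a.] Almost every $w$ is \emph{regular}, meaning that $[A-B,A']\ne0$ and $[A-B,B']\ne0$.
\item[b.] $\nabla p(w)\notin\mathrm{span}(\beta_0,\beta_1)$ for almost every $w$.
\item[c.] For each $e\notin V$, the function $[\partial_e\mu,\partial_e^2\mu]$ is not identically zero.
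\end{itemize}
\end{assumption}

Condition (a) says that each index moves the line $L$. Condition (b) says that true participation varies when both indices are fixed. Condition (c) says that $\mu$ does not always travel in a straight line along any direction outside $V$.

For a polynomial $P(x,y)$, put $\nabla^\perp P=(\partial_yP,-\partial_xP)$. We call the reporting curves \emph{cubic} on a subset of $\W$ if there are a nonzero polynomial $P$ of degree at most three and nonzero constants $c_0,c_1$ such that, on that subset,
\begin{equation}\label{cubic}
P(A)=P(B)=0,\qquad A'=c_1\nabla^\perp P(A),\qquad B'=c_0\nabla^\perp P(B).
\end{equation}
The first equations put both curves on one cubic. The others say that the indices are, up to scale and location, the coordinates in which collinearity on the cubic becomes addition. Locally, such pairs of curves depend on finitely many constants.

\begin{theorem}[The exceptions]\label{thm:cubic}
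Let $K=2$ and $r=1$, and let Assumptions \ref{as:iv}, \ref{as:index} and \ref{as:rank} hold.
\begin{itemize}
\item[a.] The structure is identified unless the reporting curves are cubic on a neighborhood of every regular point.
\item[b.] Suppose that every point of $\W$ is regular. The structure fails to be identified if and only if \eqref{cubic} holds on $\W$ for a polynomial $P$ with the following two properties. For every $w$, it has a third zero $C(w)\in[0,1]^2$ on $L(w)$. The function $(C-\mu)^\top(A-B)$ is positive a.e.\ or negative a.e.
\end{itemize}
\end{theorem}

The simplest exception is the linear probability model $A(u)=(u,u+\delta_1)$, $B(v)=(v,v+\delta_0)$ with $\delta_0\ne\delta_1$. The point $A+\epsilon(A-B)$ is a function of the single index $(1+\epsilon)u-\epsilon v$. For $\epsilon>0$ it can replace $A$ as long as it stays in the unit square. The cubic here is a union of three parallel lines. Probit and logit reporting behave differently. Let $\Phi$ and $\Lambda$ be the normal and logistic distribution functions.

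\begin{corollary}\label{cor:probit}
Let $\W$ be any open convex set. Suppose that the data are generated by
\[
\Pb(D=1\mid D^\ast=d,W=w,Z=z)=G(\alpha_d+\beta_d^\top w+\delta_dz),\qquad p(w)=G_0(\gamma_0+\gamma^\top w),
\]
where $G,G_0\in\{\Phi,\Lambda\}$, $\delta_0\delta_1\ne0$, and $\beta_0,\beta_1,\gamma$ are linearly independent. If $G=\Lambda$, suppose also that $\delta_0\ne\delta_1$. Then this structure is identified among all single-index structures with arbitrary links and arbitrary $p$.
\end{corollary}

\section{Estimation}\label{est}

We keep $K=2$ and $r=1$. The target is
\[
\tau_\omega=\frac{\E[\omega(X)\pi(X)\tau(X)]}{\E[\omega(X)\pi(X)]},
\]
which is the ATT when $\omega=1$. Take $\W=(0,1)^k$, with each coordinate either an outcome or a component of $X$, and with $\Delta Y$ a nonconstant affine function of the outcome coordinates. Let $f=(f_{jz})$ be the four densities of $(W,D=j,Z=z)$. The estimator also uses a weight $\chi(w)$. We consider two cases.
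\begin{itemize}
\item \emph{Untrimmed.} Here $\omega=\chi=1$.
\item \emph{Trimmed.} Here $\omega$ and $\chi$ are smooth, nonnegative and nonzero, with compact supports in the open ranges of $X$ and $W$. Each $\beta_d$ has a nonzero coefficient on $X$. Every level set of $\beta_d^\top w$ that meets $\{w\in[0,1]^k:x\in\operatorname{supp}\omega\}$ also meets $\{\chi>0\}$. This holds when $\chi$ is positive on a large enough subcube.
\end{itemize}

Define a functional $\Theta(f)$ by the following steps, with $\mu_z=f_{1z}/(f_{0z}+f_{1z})$.

\paragraph{Step 1: the line} Over subspaces $U$ of dimension $k-2$, minimize
\[
S_1(U)=\int\chi(w)\int_{e\in U,\,|e|\le1}[\partial_e\mu,\partial_e^2\mu]^2\,de\,dw.
\]
Let $(\eta_i)$ be an orthonormal basis of the minimizer $U$. Let $\nu(w)$ be a continuous unit eigenvector for the smaller eigenvalue of $\sum_i\partial_{\eta_i}\mu\,\partial_{\eta_i}\mu^\top$. Put $\ell=(-\nu^\top\mu,\nu^\top)^\top\in\R^3$.

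\paragraph{Step 2: the endpoints} Among unit vectors $e\perp U$, taken up to sign, let $e_0,e_1$ be the two lowest local minimizers of
\[
S_2(e)=\int\chi(w)\det(\ell,\partial_e\ell,\partial_e^2\ell)^2\,dw.
\]
Let $s_d(w)$ solve the two linear equations $(1,s^\top)\ell=(1,s^\top)\partial_{e_d}\ell=0$. In the trimmed case, replace $s_d(w)$ by its $\chi$-weighted average over the hyperplane $w+U+\R e_d$.

\paragraph{Step 3: the effect} Put $p=(\mu-s_0)^\top(s_1-s_0)/|s_1-s_0|^2$ and choose the labels by Assumption \ref{as:label}. Compute $\tau_\omega$ from $p$ and the density $\sum_{j,z}f_{jz}$, using the formulas for $\pi$ and $\tau$ in \eqref{att}.

\medskip
Let $\mathcal K_H$ be the kernel of the orthogonal projection in $L^2([0,1]^k)$ onto polynomials of degree at most $H$ in each coordinate. Let $\Xi_i$ be the vector of four functions $\mathbf 1\{D_i=j,Z_i=z\}\,\mathcal K_H(W_i,\cdot)$. Set
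\[
\hat f=\frac1N\sum_{i=1}^N\Xi_i,\qquad \hat\tau=\Theta(\hat f).
\]
Let $\hat\sigma^2$ be the sample variance of $\Theta'(\hat f)\Xi_i$, where $\Theta'$ is the derivative of $\Theta$. Both statistics may be defined arbitrarily when a step fails.

\begin{assumption}[\textbf{Sampling and regularity}]\label{as:est}
The observations are i.i.d. The functions $f_{jz}$, $p$, $A(u)$ and $B(v)$ are infinitely differentiable on $[0,1]^k$. On that set, $f_{jz}>0$, $0<p<1$, and Assumptions \ref{as:rank}(a) and (b) hold at every point. At the true $f$, the only zero of $S_1$ is $V$, the only zeros of $S_2$ are the two directions orthogonal to $\beta_0$ or $\beta_1$, and the Hessians at these zeros are nonsingular.
\end{assumption}

The Appendix shows that the Hessian condition on $S_1$ holds when $p$ is a logit, and it reduces the conditions on $S_2$ to the linear independence of two explicit functions.

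\begin{theorem}[Asymptotic distribution]\label{thm:est}
Let Assumptions \ref{as:pt}--\ref{as:est} hold. Let $\rho=2k+8$ and $H=\lceil N^\kappa\rceil$, with any $0<\kappa<1/(4\rho)$. In both cases,
\[
\frac{\sqrt N(\hat\tau-\tau_\omega)}{\hat\sigma}\overset{d}{\to}N(0,1)
\qquad\text{and}\qquad
\hat\tau-\tau_\omega=O_p(N^{-1/2+\rho\kappa}).
\]
In the trimmed case, $\sqrt N(\hat\tau-\tau_\omega)\overset{d}{\to}N(0,\sigma^2)$ with $0<\sigma^2<\infty$.
\end{theorem}

Thus, although identification uses derivatives of $\mu$, the trimmed effect can be estimated at the parametric rate. We do not claim that the estimator is efficient, and we have not studied it in finite samples.

\section{Conclusion}\label{end}

One binary instrument for reporting generically identifies the ATT under two-sided, endogenous misclassification, provided that the two error rates depend on different indices. No validation sample, distributional assumption or large support is needed. Since the whole distribution of true treatment and outcomes is recovered, the result also applies to designs other than DID.

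The index assumption is substantive. It restricts reporting probabilities conditional on observed outcomes, after all unobservables have been integrated out. Our asymptotic results are also pointwise. Proposition \ref{prop:limits} suggests that precision will be poor when false positives are very rare or the indices are nearly the same, and inference that is uniform near those cases remains to be developed.

\appendix
\numberwithin{equation}{section}
\section*{Appendix}
\section{Proofs}

A tilde marks objects that belong to a competing structure with the same $\mu$.

\begin{lemma}\label{lem:count}
Let $\varphi(\theta,\xi)$ be a $C^1$ map from an open subset of $\R^q\times\R^d$ to $\R^m$, with $m>d$. The set of $\theta$ for which some $\xi$ satisfies $\varphi(\theta,\xi)=0$ and $\operatorname{rank}\partial_\theta\varphi(\theta,\xi)=m$ has measure zero.
\end{lemma}

\begin{proof}
These pairs $(\theta,\xi)$ form a $C^1$ manifold of dimension $q+d-m<q$, so their projection on $\R^q$ is null.
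\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
We use two elementary facts.

\emph{Interpolation.} Polynomials of degree at most $M$ can take arbitrary values at $M$ distinct points, and log-odds are smooth coordinates on the open probability simplex. So, given at most $n^K$ distinct points $w_i$, a change in $\theta$ can produce arbitrary and independent first-order changes in the probability vectors $(p_g(w_i))_g$ and in the values of each $F_g$ at the distinct points among $\beta_g^\top w_i$.

\emph{Translation.} A set $E\subset\R^k$ of positive measure contains a translate of every sufficiently small configuration with a given number of points. This follows from the continuity of translation in $L^1$, applied to the indicator of a subset of $E$ of finite positive measure.

For fixed $w$, the map $\theta\mapsto(s_g(w))_g$ is a submersion. By Fubini's theorem, for almost every $\theta$ the points $s_g(w)$ are affinely independent for almost every $w$. We restrict attention to such $\theta$. Write $\bar s=(1,s^\top)^\top$ and $\cN_g=\ker\beta_g^\top$. Each of the next two steps discards a null set of $\theta$ that does not depend on the competing structure.

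\emph{Step 1: $\tilde L=L$ a.e.} Suppose that
\[
E=\{w:\mu(w)\in\tilde L(w),\ L(w)\not\subset\tilde L(w)\}
\]
has positive measure. Each $\tilde\cN_g$ is nonzero. We can therefore choose $w$ and small vectors $e_g\in\tilde\cN_g$ such that the $n^K$ points
\[
w_i=w+\sum_gi_ge_g,\qquad i=(i_0,\dots,i_{K-1})\in\{1,\dots,n\}^K,
\]
are distinct and lie in $E$. Distinctness excludes only finitely many proper subspaces of choices of $(e_g)_g$. The value $\tilde s_g(w_i)$ does not depend on $i_g$. Let $\xi$ list $w$, the vectors $e_g$, and these $Kn^{K-1}$ values. Its dimension is
\[
k(K+1)+2K(K-1)n^{K-1}<n^K.
\]

For each $i$, choose a maximal linearly independent subfamily of the vectors $\bar{\tilde s}_g(w_i)$, and an $h$ with $s_h(w_i)\notin\tilde L(w_i)$. The matrix formed by this subfamily and $\bar s_h(w_i)$ has a nonzero maximal minor. Let $\varphi_i(\theta,\xi)$ be the same minor with the last column replaced by $\bar\mu(w_i)$, where $\mu$ is computed from $\theta$ by \eqref{mix}. This is a $C^1$ function of $(\theta,\xi)$, and it vanishes because $\mu(w_i)\in\tilde L(w_i)$.

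As a function of the weights $(p_g(w_i))_g$, the minor $\varphi_i$ is affine. It is zero at the actual weights and nonzero when all weight is on $h$, so it is not constant on the simplex. By interpolation, $\partial_\theta(\varphi_i)_i$ has rank $n^K$. There are finitely many choices of subfamilies and minors. By Lemma \ref{lem:count}, $\theta$ lies in a fixed null set.

Outside that set, $L\subset\tilde L$ a.e. Since $\dim L=K-1\ge\dim\tilde L$, the two are equal a.e. In particular the points $\tilde s_g(w)$ are affinely independent a.e.

\emph{Step 2: the vertices agree.} Fix $g$. The spaces $\cN_h$ are distinct and have the same dimension as $\tilde\cN_g$. So at most one of them, say $\cN_{h^\ast}$, contains $\tilde\cN_g$. Let $E$ be the set of $w$ at which the $s_h(w)$ are affinely independent, $\tilde s_g(w)\in L(w)$, and $\tilde s_g(w)\ne s_{h^\ast}(w)$. If there is no $h^\ast$, omit the last condition and read ``$h\ne h^\ast$'' below as no restriction.

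Suppose that $E$ has positive measure. A real vector space is not a finite union of proper subspaces. We can therefore choose $w$ and a small $e\in\tilde\cN_g$, lying in no $\cN_h$ with $h\ne h^\ast$, such that $w_i=w+ie\in E$ for $i=1,\dots,n$. The value $c=\tilde s_g(w_i)$ is common to all $i$. Let $\xi=(w,e,c)$, which has dimension $2k+J<n$.

Write $\bar c=\sum_h\lambda_{ih}\bar s_h(w_i)$. By the definition of $E$, there is $h(i)\ne h^\ast$ with $\lambda_{ih(i)}\ne0$. Since $J\ge K$, some $\eta_i\in\R^J$ is not parallel to $L(w_i)$. The matrix with columns $\bar s_0(w_i),\dots,\bar s_{K-1}(w_i),(0,\eta_i^\top)^\top$ then has a nonzero maximal minor $m_i$. Let $\varphi_i(\theta,\xi)$ be that minor with the last column replaced by $\bar c$. Then $\varphi_i=0$, and its derivative as $s_{h(i)}(w_i)$ moves in direction $\eta_i$ is $-\lambda_{ih(i)}m_i\ne0$.

For each $h\ne h^\ast$, the $n$ points $\beta_h^\top w_i$ are distinct. By interpolation we can move $s_{h(i)}(w_i)$ while holding every other $s_h(w_{i'})$ fixed. So $\partial_\theta(\varphi_i)_i$ has rank $n$, and Lemma \ref{lem:count} again places $\theta$ in a fixed null set.

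Outside that set, $E$ is null. Hence $h^\ast$ exists and $\tilde s_g=s_{h^\ast}$ a.e. By the affine independence in Step 1, the map $g\mapsto h^\ast$ is a permutation and the weights in \eqref{mix} agree as well. Only one labeling can satisfy Assumption \ref{as:label}, and \eqref{att} then gives the ATT.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limits}]
Any competing structure is compatible with Assumption \ref{as:pt}: assign to its treated units the counterfactual $Y_1(0)=Y_0+\E[\Delta Y\mid X,\tilde D^\ast=0]$.

(a) For $\lambda<1$ close to one, put $\tilde p=\lambda p$, $\tilde s_0=s_0$ and $\tilde s_1=s_0+(s_1-s_0)/\lambda$. These are valid probabilities, use the same indices, and give the same $\mu$. Assumption \ref{as:label} persists by continuity. By \eqref{att}, the implied ATT is
\[
\frac{1}{\E[\pi(X)]}\,\E\left[\pi(X)\tau(X)\frac{1-\pi(X)}{1-\lambda\pi(X)}\right],
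\]
which is strictly increasing in $\lambda$.

(b) Now $\mu$ is scalar. Choose constants with $0<a_0<\inf\mu$ and $\sup\mu<a_1<1$. Put $\tilde s_d=a_d$ and $\tilde p=(\mu-a_0)/(a_1-a_0)$. Constants are functions of any index, and Assumption \ref{as:label} holds. The implied ATT is
\[
\frac{a_1-a_0}{\E[D]-a_0}\,\E\left[\frac{\mathrm{Cov}(D,\Delta Y\mid X)}{a_1-\E[D\mid X]}\right].
\]
This is either zero or strictly monotone in $a_0$. The true ATT is positive, so some $a_0$ gives a different value.
\end{proof}

\paragraph{Pivots} We prepare for Theorem \ref{thm:cubic}. Near a regular point, rotate the plane so that $L$ has equation $y=ax+b$. Condition \eqref{cubic} is invariant under rotations. Writing $A=(x_1,y_1)$ and $B=(x_2,y_2)$, we have
\[
x_1\,da+db=(y_1'-ax_1')\,du,\qquad x_2\,da+db=(y_2'-ax_2')\,dv.
\]
By regularity, $x_1\ne x_2$ and both factors on the right are nonzero. So $(a,b)$ can replace $(u,v)$ as local coordinates.

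For $e\notin V$, define the \emph{pivot} $C_e(w)$ as the point of $L(w)$ with $x\,\partial_ea+\partial_eb=0$; it is at infinity if $\partial_ea=0$. On the regular set it is a smooth function of $(u,v)$ with values in the projective plane. If a fixed point lies on $L(w+te)$ for all small $t$, differentiation shows that it is $C_e(w)$. In particular, $C_e=A$ if $\beta_1^\top e=0$, and $C_e=B$ if $\beta_0^\top e=0$. At any regular point, two directions have the same pivot if and only if they are proportional modulo $V$.

\begin{lemma}[Abel's theorem and its converse]\label{lem:abel}
Let $c_0,c_1\ne0$, and work near a regular point.
\begin{itemize}
\item[a.] If \eqref{cubic} holds and $P$ has a third zero $C$ on $L$, then $dC=-\nabla^\perp P(C)(c_1du+c_0dv)$.
\item[b.] Let $e\notin V$ satisfy $(c_1\beta_1+c_0\beta_0)^\top e=0$. If $C_e$ is finite and $\partial_eC_e=0$, then \eqref{cubic} holds locally for a polynomial $P$ whose third zero on $L$ is $C_e$.
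\end{itemize}
\end{lemma}

\begin{proof}
For a polynomial $P$, put $Q(x)=P(x,ax+b)$. If $x_i$ is a simple zero of $Q$ and $T_i=(x_i,ax_i+b)$, implicit differentiation gives
\begin{equation}\label{abel}
dT_i=-\nabla^\perp P(T_i)\,\frac{x_i\,da+db}{Q'(x_i)}.
\end{equation}

(a) Regularity and \eqref{cubic} give $Q'(x_1)\ne0$, so $Q$ is a nonzero polynomial of degree at most three. Its three distinct zeros are therefore simple. For such a polynomial, $\sum_i1/Q'(x_i)=\sum_ix_i/Q'(x_i)=0$. Hence the three forms $-(x_ida+db)/Q'(x_i)$ sum to zero. By \eqref{cubic} and \eqref{abel}, the first two are $c_1du$ and $c_0dv$. This proves (a).

(b) Let $x_3$ be the first coordinate of $C_e$. The numbers $x_1,x_2,x_3$ are distinct, because they belong to the pivots of three different directions. Put $t_1=c_1u$, $t_2=c_0v$ and $t_3=-t_1-t_2$. Along the level curves of $t_i$, the function $x_i$ is constant and $x_ida+db$ vanishes. Hence there are nonvanishing functions $h_i(a,b)$ with
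\[
dt_i=h_i(x_i\,da+db),\qquad \partial_ax_i=x_i\partial_bx_i,\qquad \partial_ah_i=\partial_b(x_ih_i).
\]
The last identity is the equality of the mixed partial derivatives of $t_i$. Since $\sum_idt_i=0$, we have $\sum_ih_i=\sum_ix_ih_i=0$. Therefore
\[
R(x;a,b):=\sum_i\frac{h_i}{x-x_i}=\frac{\sum_ix_i^2h_i}{\prod_i(x-x_i)}.
\]
The numerator is nonzero because $R$ has nonzero residues. The identities above give
\[
\partial_a\frac{h_i}{x-x_i}=\partial_b\frac{x_ih_i}{x-x_i}=x\,\partial_b\frac{h_i}{x-x_i}-\partial_bh_i.
\]
Summing over $i$ yields $\partial_aR=x\partial_bR$. So $Q:=-1/R=\sum_{j=0}^3q_j(a,b)x^j$ satisfies $\partial_aQ=x\partial_bQ$.

Comparing coefficients gives $\partial_bq_3=0$ and $\partial_bq_{j-1}=\partial_aq_j$ for $j=1,2,3$. By induction, $\partial_b^{4-j}q_j=0$. On a small rectangle, $q_j$ is thus a polynomial in $b$ of degree at most $3-j$, and the equation $\partial_aQ=x\partial_bQ$ extends to all real $b$. It follows that $P(x,y):=Q(x;a,y-ax)$ does not depend on $a$ and is a polynomial of degree at most three. Its zeros on $L$ are $A$, $B$ and $C_e$. Finally, $Q'(x_i)=-1/h_i$, so \eqref{abel} reads $dT_i=\nabla^\perp P(T_i)\,dt_i$. For $i=1,2$ this is \eqref{cubic}.
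\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
\emph{The lines agree.} Take a competing structure and $e\in\tilde V$. The set $\tilde L$ is a line or a point, is constant along $e$, and contains $\mu$ a.e. By Fubini's theorem and continuity, $\mu$ maps almost every segment in direction $e$ into a line. So $[\partial_e\mu,\partial_e^2\mu]\equiv0$, and $e\in V$ by Assumption \ref{as:rank}(c). Since $\dim\tilde V\ge k-2$, we get $\tilde V=V$. For $e$ in a basis of $V$, the vector $\partial_e\mu=(\partial_ep)(A-B)$ is then a.e.\ in the direction space of $\tilde L$. By Assumptions \ref{as:rank}(a) and (b), at almost every $w$ one of these vectors is nonzero. Both $\tilde L$ and $L$ contain $\mu$, so $\tilde L=L$ a.e.

\emph{The competing endpoints are pivots.} For $d=0,1$, choose $e^d\in\ker\tilde\beta_d^\top\setminus V$. The point $\tilde s_d$ is constant along $e^d$, and $[A-\tilde s_d,B-\tilde s_d]=0$ a.e. By Fubini's theorem and continuity, this equation holds throughout almost every segment in direction $e^d$. Hence $\tilde s_d=C_{e^d}$ at all regular points of those segments. By continuity, $C_{e^d}\in[0,1]^2$ and $\partial_{e^d}C_{e^d}=0$ at every regular point. Since $\tilde L$ is a line a.e., $e^0$ and $e^1$ are not proportional modulo $V$.

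\emph{Part (a).} If each $e^d$ is orthogonal to $\beta_0$ or to $\beta_1$, then $(\tilde s_0,\tilde s_1)$ is $(B,A)$ or $(A,B)$, and the weights agree too. So if the structure is not identified, some competitor has a direction $e\in\{e^0,e^1\}$ orthogonal to neither. Apply Lemma \ref{lem:abel}(b) with $c_1=1/\beta_1^\top e$ and $c_0=-1/\beta_0^\top e$.

\emph{Part (b), necessity.} Continue with this $e$ and put $C=C_e$. On each line $L(w)$, the local polynomial $P$ is determined by its three zeros and by $\nabla^\perp P(A)=A'/c_1$. As $w$ ranges over an open set, these lines cover an open subset of the plane. The local polynomials therefore agree on overlaps, and since $\W$ is connected, one $P$ works everywhere. The pivots $C_{e^0}$ and $C_{e^1}$ never coincide, so their difference is a multiple of $A-B$ of constant sign. As $\mu$ lies strictly between them a.e., $(C-\mu)^\top(A-B)$ has one strict sign a.e.

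\emph{Part (b), sufficiency.} By Lemma \ref{lem:abel}(a) and the convexity of $\W$, the point $C$ is a function of the single index $(c_1\beta_1+c_0\beta_0)^\top w$. If the sign is positive, $\mu$ lies strictly between $B$ and $C$ a.e. If it is negative, $\mu$ lies strictly between $C$ and $A$ a.e. Either way we obtain a structure with the same $\mu$. It is not a relabeling, since $C\notin\{A,B\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:probit}]
Absorb the intercepts into $u$ and $v$. All functions involved extend analytically to $\R^k$. Since $(\log G')'$ is strictly decreasing and $\delta_0\delta_1\ne0$, neither $[A',A'']$ nor $[B',B'']$ ever vanishes.

If $[A-B,A']$ were identically zero, differentiating in $u$ would give $[A-B,A'']\equiv0$. Then $A(u)\equiv B(v)$, which is false. So this analytic function is nonzero a.e., and likewise for $B$. This is Assumption \ref{as:rank}(a). Assumption \ref{as:rank}(b) is immediate.

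For Assumption \ref{as:rank}(c), suppose that $[\partial_e\mu,\partial_e^2\mu]$ vanishes on $\W$, and hence on $\R^k$. Fix $u$ and $v$ and let $\gamma^\top w\to\pm\infty$. The first two derivatives of $p$ tend to zero, so the two limits are $(\beta_1^\top e)^3[A',A'']$ and $(\beta_0^\top e)^3[B',B'']$. Thus $e\in V$.

It remains to exclude \eqref{cubic}. If $G=\Phi$, then as $u\to-\infty$,
\[
\Phi(u)^i\Phi(u+\delta_1)^j\asymp|u|^{-(i+j)}\exp\{-(i+j)u^2/2-j\delta_1u\}.
\]
Distinct pairs $(i,j)$ have different orders of magnitude. By analyticity, no nonzero polynomial vanishes on an arc of $A$. If $G=\Lambda$, the two curves lie on the distinct irreducible conics $y(1-x)=e^{\delta_d}x(1-y)$. A nonzero polynomial that vanishes on arcs of both is divisible by both equations, so its degree is at least four. Theorem \ref{thm:cubic}(a) applies in either case.
\end{proof}

\paragraph{The conditions on $S_1$ and $S_2$} Put $\Gamma=A-B$. Suppose that $p=\Lambda(\gamma_0+\gamma^\top w)$. For $e\in V$, the derivative of $[\partial_e\mu,\partial_e^2\mu]$ as $e$ moves in direction $\eta$ is
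\[
(\gamma^\top e)^2p(1-p)\big\{p\,(\beta_1^\top\eta)[\Gamma,A']-(1-p)(\beta_0^\top\eta)[\Gamma,B']\big\}.
\]
Since $p$ varies given $(u,v)$, this vanishes on an open set only if $\gamma^\top e=0$ or $\eta\in V$. A tangent vector to the space of subspaces at $V$ is a linear map $V\to V^\perp$. If such a map vanishes whenever $\gamma^\top e\ne0$, it is zero. So $S_1$ has a nonsingular Hessian.

For $S_2$, the true $\ell$ is proportional to $\bar A\times\bar B$. With $a=\beta_1^\top e$ and $b=\beta_0^\top e$, expansion shows that $\det(\ell,\partial_e\ell,\partial_e^2\ell)$ is a nonvanishing multiple of $ab(a\zeta_1+b\zeta_0)$, where
\[
\zeta_1=2[\Gamma,A'][A',B']-[\Gamma,B'][\Gamma,A''],\qquad
\zeta_0=[\Gamma,A'][\Gamma,B'']-2[\Gamma,B'][A',B'].
\]
The conditions on $S_2$ therefore hold exactly when $\zeta_0$ and $\zeta_1$ are linearly independent on $\{\chi>0\}$. It suffices that $\zeta_0\partial_u\zeta_1-\zeta_1\partial_u\zeta_0\ne0$ at one point, which is true for almost every value of $(B'',A''')$ there.

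\begin{proof}[Proof of Theorem \ref{thm:est}]
We follow the usual linearization for series estimators \citep{newey1997}. Let $\|\cdot\|$ be the $C^4$ norm on $[0,1]^k$, and let $c$ denote constants that do not depend on $N$.

\emph{Step 1: the functional.} At the true $f$ we have $U=V$, and $\sum_i\partial_{\eta_i}\mu\,\partial_{\eta_i}\mu^\top$ is a positive multiple of $(A-B)(A-B)^\top$. So its eigenvalues are distinct and $\ell$ represents $L$. With $\beta_d^\top e_d=0$, the two linear equations have the unique solution $C_{e_d}=s_d$. Averaging over $w+V+\R e_d$ does not change it. Thus $\Theta(f)=\tau_\omega$.

The criteria are smooth in $f$ and in their arguments, which range over compact manifolds. By Assumption \ref{as:est} and the implicit function theorem, $U$, $e_0$ and $e_1$ are smooth functions of $f$ near the truth. The unaveraged $s_d$ uses two derivatives of $f$, so it is a smooth map from $C^4$ to $C^2$. Averaging over a moving hyperplane is twice continuously differentiable from $C^2$ to $C^0$. The choice of labels is locally constant, and all denominators are bounded away from zero where they are used. Hence $\Theta$ is twice continuously differentiable near $f$.

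\emph{Step 2: linearization.} The orthonormal Legendre polynomial of degree $j$ on $[0,1]$ is bounded by $\sqrt{2j+1}$. By Markov's inequality for polynomials, each of the $(H+1)^k$ tensor basis functions has supremum at most $cH^{k/2}$ and $C^4$ norm at most $cH^{k/2+8}$. Summing over the basis gives
\[
\|\Xi_i\|\le cH^\rho,\qquad \E\|\hat f-\E\hat f\|\le cH^\rho/\sqrt N.
\]
The Legendre coefficients of an infinitely differentiable function decay faster than any power, so $\|\E\hat f-f\|=o(N^{-1/2})$. Put $\psi_{Ni}=\Theta'(f)\Xi_i$ and $\sigma_N^2=\mathrm{Var}(\psi_{Ni})$. Since $H^{2\rho}=o(\sqrt N)$, Taylor's theorem gives
\begin{equation}\label{linear}
\sqrt N(\hat\tau-\tau_\omega)=\frac1{\sqrt N}\sum_{i=1}^N(\psi_{Ni}-\E\psi_{Ni})+o_p(1),\qquad |\psi_{Ni}|\le cH^\rho.
\end{equation}

\emph{Step 3: $\sigma_N$ is bounded away from zero.} Replace $p$ by $p+tg$ for a smooth $g$, keeping $A$, $B$ and the law of $(W,Z)$ fixed. For small $t$, the construction returns the same $V$, $L$, $A$ and $B$. With $m(X)=\E[\Delta Y\mid X,D^\ast=0]$, the derivative of $\Theta$ along this path is
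\[
\frac{1}{\E[\omega(X)\pi(X)]}\,\E\left[\omega(X)g(W)\left\{\frac{\Delta Y-m(X)}{1-\pi(X)}-\tau_\omega\right\}\right].
\]
It is nonzero for some $g$, because $\Delta Y$ is not a function of $X$. Polynomials are dense in $C^4$, so $\Theta'(f)h\ne0$ for some vector of polynomials $h=(h_{jz})$. For large $H$, the reproducing property of $\mathcal K_H$ gives
\[
\Theta'(f)h=\E\big[\psi_{Ni}\,h_{D_iZ_i}(W_i)/f_{D_iZ_i}(W_i)\big].
\]
By the Cauchy--Schwarz inequality, $\liminf\E\psi_{Ni}^2>0$. Also $\E\psi_{Ni}\to\Theta'(f)f=0$, because rescaling $f$ does not change $\Theta$. So $\liminf\sigma_N>0$.

\emph{Step 4: normality.} The Lyapunov ratio for \eqref{linear} is at most $cH^\rho/(\sigma_N\sqrt N)\to0$. Hence $\sqrt N(\hat\tau-\tau_\omega)/\sigma_N\overset{d}{\to}N(0,1)$. The stated rate follows from $\sigma_N\le cH^\rho$. The sample variance of the $\psi_{Ni}$, divided by $\sigma_N^2$, is $1+O_p(H^\rho/\sqrt N)$. Moreover,
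\[
\max_i|\Theta'(\hat f)\Xi_i-\psi_{Ni}|=O_p(H^{2\rho}/\sqrt N)=o_p(1).
\]
Therefore $\hat\sigma/\sigma_N\overset{p}{\to}1$.

\emph{Step 5: the trimmed case.} We claim that $\Theta'(f)h=\sum_{j,z}\int\psi_{jz}h_{jz}\,dw$ for bounded functions $\psi_{jz}$. A perturbation $h$ enters in three ways.

First, it enters the final formula through $\mu$ and the density of $W$. There it is not differentiated and has bounded coefficients.

Second, it changes $(U,e_0,e_1)$. By the first-order conditions, these changes are sums of integrals of derivatives of $h$ against smooth multiples of $\chi$. Integration by parts removes the derivatives, with no boundary terms.

Third, with $(U,e_0,e_1)$ fixed, it changes $s_d$ through a differential operator with smooth coefficients. This operator differentiates only along $V+\R e_d$, the directions over which $s_d$ is then averaged. Integration by parts within each hyperplane removes these derivatives too. The normalizing integrals of $\chi$ are bounded away from zero when $x\in\operatorname{supp}\omega$, so Fubini's theorem gives a bounded coefficient on $h$. This proves the claim.

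It follows that $\psi_{Ni}$ is the polynomial projection of $\psi_{D_iZ_i}$, evaluated at $W_i$. It converges to $\psi_{D_iZ_i}(W_i)$ in mean square. So $\sigma_N$ converges to a finite limit, which is positive by Step 3.
\end{proof}

\end{document}
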